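\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic,algorithm}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\EC}{\operatorname{EC}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calI}{\mathcal{I}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Approximating the $k$-Server Problem with Time Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $k$-server problem with time windows (KSTW), $k$ servers move in a metric space on $n$ points. Each request names a point and an interval of time, and some server must visit the point during the interval. The objective is the total distance moved. When the requests are known in advance, the classical $k$-server problem is a minimum-cost flow problem, but time windows make it APX-hard even on a star.

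We give a deterministic constant-factor approximation for offline KSTW on all weighted trees, and a randomized $O(\log\log n)$ approximation on all metrics. Both hold for every $k$ and use no extra servers. A constant factor was previously known for weighted stars (Gupta, Kumar and Panigrahi, 2020). On general metrics the known guarantees came from online algorithms: $\mathrm{polylog}(n\Delta)$ for aspect ratio $\Delta$ (Gupta, Kumar and Panigrahi, 2021), and $O(\log n)$ for one server (Touitou, 2023). As a function of $n$, our bound matches the best one known for the special case of a single server that must return to a depot every day.
\end{abstract}

\section{Introduction}

We consider the $k$-server problem with time windows (KSTW). There are $k$ servers at given positions in a metric space on $n$ points. A request consists of a point, a release time and a deadline, and it is served if a server visits the point between these two times. Movement is instantaneous and is charged by distance. The task is to serve all requests at minimum cost.

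KSTW models systems that may postpone work in order to batch it. On a weighted star it is caching with deadlines, as in an I/O scheduler or a video server~\cite{GKP20}. On a line it describes several heads reading one medium. With one server that returns to a depot every day it is, up to a factor of two, \emph{Steiner tree over time}, the covering problem at the core of inventory routing~\cite{NS,BO}. (Insert a request at the depot between each two consecutive days.)

We study the offline problem, in which all requests are known. Without time windows it can be solved exactly by minimum-cost flow~\cite{CKPV}. Gupta, Kumar and Panigrahi~\cite{GKP20} proved that KSTW is APX-hard, already for one server on an unweighted star, and gave a constant-factor approximation on weighted stars. They later observed that it is unclear how to extend their relaxation even to trees with two levels~\cite{GKP21}. With a different relaxation they obtained an online algorithm for general metrics with ratio $\mathrm{polylog}(n\Delta)$, where $\Delta$ is the aspect ratio~\cite{GKP21}. We know of no better offline guarantee for arbitrary $k$ in the literature. In particular, it was open whether the constant factor extends from stars to trees.

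We show that it does: KSTW has a constant-factor approximation on every weighted tree (Theorem~\ref{thm:trees}). By the hardness result, only the value of the constant can be improved unless $\mathrm{P}=\mathrm{NP}$. Our constant is large and we have not tried to optimize it. Tree embeddings~\cite{FRT} would now give $O(\log n)$ on general metrics, but our reduction does not need them, and we obtain $O(\log\log n)$ (Theorem~\ref{thm:general}). A better dependence on $n$ would also improve the bound of Bosman and Olver~\cite{BO} for Steiner tree over time.

\paragraph{Other Related Work:}
Azar et al.~\cite{AGGP} introduced online service with delay, in which deadlines are replaced by general waiting costs, and gave an $O(k\,\mathrm{polylog}\,n)$-competitive algorithm. For one server, Touitou~\cite{Touitou} achieved $O(\log n)$. On weighted stars, Naor and Tsachor~\cite{NT} recently achieved the optimal online ratio $O(\log k)$. Our results concern hard deadlines only.

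With a fixed depot on a tree, Becchetti et al.~\cite{Becchetti} gave a $2$-approximation. With a fixed depot in a general metric, Bosman and Olver~\cite{BO}, building on Nagarajan and Shi~\cite{NS}, gave an $O(\log\log\min\{n,T\})$ approximation, where $T$ is the number of days.

\paragraph{Techniques:}
Our starting point is the algorithm of Barman, Chawla and Umboh~\cite{BCU} for the reordering buffer problem on trees. They split a solution into a backbone and subtrees that hang from it. The times at which an edge is used must hit a family of intervals. They choose these hitting sets outward from the backbone, each as a minimal subset of the times already available. Any minimal hitting set of intervals is within a factor of two of the minimum, so the loss does not grow with the depth of the tree.

In their problem every solution contains the backbone. With $k$ servers there need be no such path, and finding a backbone is the main difficulty. We take the backbone to be a \emph{fractional} movement of the servers. A subtree may then start anywhere, for a fee equal to the cost of gathering one unit of server mass there. We call the problem of choosing the subtrees Excursion Cover.

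We do not find the backbone by solving a relaxation of KSTW. Instead, for any candidate backbone we select a sparse set of requests, called anchors, and define a linear function that measures server mass near them. Our main lemma says that if the candidate has no cheap excursion cover, then this function is much larger on the optimal solution than on the candidate. This separates the candidate from the unknown optimum, and the ellipsoid method then finds a good backbone. Using the ellipsoid method in this way is the round-or-cut technique of Carr et al.~\cite{CFLP}. The reduction loses a constant factor in every metric.

On trees we select anchors a second time, to decide where fees are paid, and finish with the minimal hitting sets of~\cite{BCU}. On general metrics we adapt the rounding of~\cite{BO} to fees that change over time.

\section{Notation}

The metric is $(V,d)$, with $n=|V|\ge2$ and rational distances. In the tree case $V$ is the vertex set of a given weighted tree. There are $N$ requests. Request $j$ has location $v_j$ and window $I_j=[a_j,b_j]$, an interval of the \emph{steps} $1,\dots,T$. In each step each server follows a finite walk, possibly of length zero, from its current position. Request $j$ is served if $v_j$ lies on one of the walks of a step in $I_j$. The continuous-time problem reduces to this one with $T\le N$, by postponing every move to the next deadline.

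We fix an optimal schedule, of cost $\OPT$, and write $\pos_s(t)$ for the position of its server $s$ at the end of step $t$. The length of a walk or tree $Q$ is $d(Q)$, and $z_+=\max\{z,0\}$. A family of functions $h_t:V\to\mathbb{R}_{\ge0}$, one for each step, is \emph{Lipschitz} if $|h_t(u)-h_t(v)|\le d(u,v)$ for all $t,u,v$. No relation between different steps is required. Logarithms are to base two, and inside $O(\cdot)$ they are taken to be at least one.

\section{Reduction to Excursion Cover Problem}

In this section we reduce KSTW to a covering problem without servers. We begin with the selection of anchors, which will be used twice.

Let $h$ be a Lipschitz family, and consider the requests $j$ with $\min_{t\in I_j}h_t(v_j)>0$. The \emph{scale} of such a request is the integer power of two $\sigma_j$ with
\[
\sigma_j\le\min_{t\in I_j}h_t(v_j)<2\sigma_j .
\]
Suppose each of them has a \emph{region} $Z_j$, which contains $v_j$ and lies within distance $\sigma_j/8$ of it. Regions may lie in a larger metric space containing $V$. Algorithm~\ref{alg:anchors} declares some requests $p$ to be anchors, gives each a step $t_p\in I_p$, and assigns an anchor $\ell(j)$ to every request $j$.

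\begin{algorithm}[ht]
\caption{Anchor selection}\label{alg:anchors}
\begin{algorithmic}[1]
\FOR{each request $j$, by nonincreasing scale and, within a scale, by nondecreasing $b_j$}
\IF{some anchor $p$ has $t_p\in I_j$ and $Z_p\cap Z_j\ne\emptyset$}
\STATE $\ell(j)\gets p$
\ELSE
\STATE Make $j$ an anchor and set $\ell(j)\gets j$
\STATE $t_j\gets\max\{t\in I_j: h_t(v_j)<3\sigma_j\}$
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:anchors}
The output of Algorithm~\ref{alg:anchors} has the following properties.
\begin{enumerate}
\item If $p=\ell(j)$, then $t_p\in I_j$, $Z_p\cap Z_j\ne\emptyset$ and $d(v_j,v_p)\le\sigma_p/4$.
\item For every point $u$ and step $m$, at most four anchors $p$ have $u\in Z_p$ and $m\in I_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first property holds by construction, since $\sigma_j\le\sigma_p$.

For the second, consider the anchors with $u\in Z_p$ and $m\in I_p$. Call one \emph{early} if $t_p<m$ and \emph{late} otherwise. Let $p$ and $q$ be two of them, with $p$ processed first. Then $\sigma_p\ge\sigma_q$ and $d(v_p,v_q)\le\sigma_p/4$. Also $t_p\notin I_q$, because $q$ became an anchor.

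Suppose that $\sigma_p=\sigma_q=\sigma$. Since $t_p\le b_p\le b_q$, we have $t_p<a_q\le m$, so $p$ is early. Take $t\in I_q$ with $h_t(v_q)<2\sigma$. Then $h_t(v_p)<3\sigma$ and $t>t_p$, so the maximality of $t_p$ gives $t>b_p\ge m$. As $t_q\ge t$, the anchor $q$ is late.

Suppose instead that $p$ and $q$ are both early or both late. The steps between $m$ and $t_q$, inclusive, lie in $I_q$, so $t_p$ is not among them. Hence $t_q$ lies between $m$ and $t_p$, and $t_q\in I_p$. It follows that
\[
\sigma_p\le h_{t_q}(v_p)<3\sigma_q+\sigma_p/4,
\]
so $\sigma_p<4\sigma_q$. Thus the scales of the early anchors are distinct powers of two whose ratios are less than four. There are at most two early anchors, and likewise at most two late ones.
\end{proof}

Next we define the covering problem and the backbones that give rise to it.

\begin{definition}[Excursion Cover Problem (ECP)]
The input is a metric, a set of requests, and a Lipschitz family $r$ of \emph{fees}. An \emph{excursion} $(t,Q)$ consists of a step $t$ and a tree $Q$ on a nonempty subset of $V$. It costs $d(Q)+\min_{v\in Q}r_t(v)$, and it \emph{covers} the requests $j$ with $v_j\in Q$ and $t\in I_j$. The goal is to cover all requests by excursions of minimum total cost. We denote this cost by $\EC(r)$.
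\end{definition}

We also allow $Q$ to be a walk or any connected graph, since a spanning tree of it costs no more. By the Lipschitz property,
\begin{equation}\label{eq:fee}
\text{an excursion $(t,Q)$ costs at least $r_t(v)$, for every $v\in Q$.}
\end{equation}

\begin{definition}[Backbone]
Let $x_0(u)$ be the number of servers that start at $u$. A \emph{backbone} is a nonnegative vector $f=(f_t(u,w))$, indexed by steps $t$ and points $u,w\in V$, such that
\[
\sum_w f_t(u,w)=x_{t-1}(u)\quad\text{for all $t,u$,}\qquad\text{where } x_t(w):=\sum_u f_t(u,w)\text{ for }t\ge1.
\]
Its cost is $d(f)=\sum_{t,u,w}f_t(u,w)\,d(u,w)$. The backbones form a polytope $\calP$.
\end{definition}

Thus $x_t$ is a distribution of $k$ units of server mass. The positions $\pos_s(t)$ define an integral backbone $f^*$, with masses $x^*_t$ and cost $d(f^*)\le\OPT$.

With a backbone $f$ we associate two quantities familiar from LP rounding for $k$-median. Let $\rho_t(v)$ be the smallest radius at which the closed ball around $v$ has $x_t$-mass at least one. Let $r^f_t(v)$ be the minimum cost of moving one unit of the mass $x_t$ to $v$. Both families are Lipschitz, by the triangle inequality. The cheapest unit consists of all mass at distance less than $\rho_t(v)$ and some mass at distance exactly $\rho_t(v)$. Therefore
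\begin{equation}\label{eq:gather}
r^f_t(v)=\rho_t(v)-\sum_u x_t(u)\,\bigl(\rho_t(v)-d(u,v)\bigr)_+\ \le\ \rho_t(v).
\end{equation}

We relate the two problems in both directions. A backbone $f$ and a cover for the fees $r^f$ yield a schedule (Lemma~\ref{lem:construct}). Conversely, we can find a cheap backbone that has a cheap cover (Lemmas~\ref{lem:main} and~\ref{lem:ellipsoid}).

\begin{lemma}\label{lem:construct}
Given a backbone $f$ and an excursion cover of cost $c$ for the fees $r^f$, we can find in polynomial time a schedule for the $k$ servers of cost at most $d(f)+2c$.
\end{lemma}

\begin{proof}
For each excursion $(t,Q)$ take a closed walk of length $2d(Q)$ that visits all of $Q$ and starts at a point of minimum fee. List the points of these walks as $u_1,\dots,u_M$, taking the excursions in order of time. Regard this list as an instance of the classical $k$-server problem.

The instance has a fractional solution of cost at most $d(f)+2c$. In step $t$, first apply $f_t$. Then, for each excursion of that step, gather one unit of mass at the start of its walk, move the unit along the walk, and send it back to where it came from.

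The classical problem is a minimum-cost flow problem~\cite{CKPV}. Take layers $0,\dots,M$, each a copy of $V$, and join consecutive layers by arcs with costs $d$. Put supplies $x_0$ on layer $0$, let the flow end in layer $M$, and require at least one unit to pass through $u_i$ in layer $i$. There is an integral optimal flow, and it splits into $k$ paths. Perform the moves into layer $i$ in the step of the excursion to which $u_i$ belongs. This serves every request.
\end{proof}

Given a backbone $f$, run Algorithm~\ref{alg:anchors} with $h=\rho$, taking $Z_j$ to be the closed ball of radius $\sigma_j/8$ around $v_j$. For an anchor $p$, write $\rho_p=\rho_{t_p}(v_p)$, so that $\sigma_p\le\rho_p<3\sigma_p$. Define
\[
g_p(u)=\bigl(\rho_p-d(u,v_p)\bigr)_+,\qquad
G_f(f')=\sum_{\text{anchors }p}\ \sum_u g_p(u)\,x'_{t_p}(u),
\]
where $x'$ denotes the masses of $f'$. For fixed $f$, the function $G_f$ is linear and can be computed in polynomial time. The following is our main lemma.

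\begin{lemma}\label{lem:main}
Every backbone $f$ satisfies $\EC(r^f)\le1244\OPT+6\bigl(G_f(f^*)-G_f(f)\bigr)$.
\end{lemma}

\begin{proof}
Write $r=r^f$. All servers in this proof are those of the optimal schedule. A request with $\min_{t\in I_j}\rho_t(v_j)=0$ is covered by a one-point excursion of cost zero, so we consider only the others. We will cut the servers' walks into excursions. Two estimates are needed to bound the fees.

\medskip\noindent\emph{Distance from the anchors to the servers.}
For an anchor $p$, let $e_p=\min_s d(v_p,\pos_s(t_p))$ and $\delta_p=\min\{e_p,\sigma_p/8\}$. We claim that
\begin{equation}\label{eq:delta}
\sum_p\delta_p\le8\OPT.
\end{equation}
Let $\psi_p(u)=\min\{d(u,v_p),\sigma_p/8\}$. The server that serves $p$ has $\psi_p=0$ when it does so, and has $\psi_p\ge\delta_p$ at the end of step $t_p$. Hence its moves in the steps of $I_p$ change $\psi_p$ by at least $\delta_p$ in total absolute value. A move from $u$ to $w$ in step $m$ changes $\psi_p$ by at most $d(u,w)$, and changes it only if $u$ or $w$ lies in $Z_p$. By Lemma~\ref{lem:anchors}, this happens for at most eight anchors with $m\in I_p$. Summing over all moves proves~\eqref{eq:delta}.

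\medskip\noindent\emph{Fees near an anchor.}
Let $\Gamma_p$ be the contribution of $p$ to $G_f(f^*)-G_f(f)$. Call server $s$ \emph{near} $p$ if $d(v_p,\pos_s(t_p))\le\sigma_p/2$. We claim that
\begin{equation}\label{eq:near}
\sum_{s\text{ near }p}r_{t_p}(\pos_s(t_p))\le3\Gamma_p+76\delta_p ,
\end{equation}
even when the sum is empty. By~\eqref{eq:gather},
\[
\Gamma_p=\sum_s g_p(\pos_s(t_p))-\rho_p+r_{t_p}(v_p).
\]
Let $s_0$ be a server at distance $e_p$. Its term in this sum is $\rho_p-\min\{\rho_p,e_p\}$, which is at least $\rho_p-24\delta_p$ because $\rho_p<3\sigma_p$. Therefore
\begin{equation}\label{eq:gamma}
\Gamma_p+24\delta_p\ \ge\ r_{t_p}(v_p)+\sum_{s\ne s_0}g_p(\pos_s(t_p))\ \ge\ 0 .
\end{equation}
If $s_0$ is near $p$, then $e_p\le4\delta_p$, and the fee at its position is at most $r_{t_p}(v_p)+4\delta_p$. For any other server near $p$, the fee at its position is at most $\rho_p+\sigma_p/2\le3\rho_p/2$, while its term in~\eqref{eq:gamma} is at least $\rho_p/2$. So the left side of~\eqref{eq:near} is at most $3(\Gamma_p+24\delta_p)+4\delta_p$, as claimed.

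\medskip\noindent\emph{Cutting the walks.}
For each request $j$, fix a server that serves it and a step $\tau_j\in I_j$ in which it does so. Call $j$ \emph{forward} if $\tau_j\le t_{\ell(j)}$, and \emph{backward} otherwise.

We cover the forward requests of a server $s$ as follows. Start with $t'=0$. Among the remaining requests choose $j$ with the smallest $t_{\ell(j)}$, and put $p=\ell(j)$ and $t=t_p$. Form the excursion $(t,Q)$, where $Q$ is the walk of $s$ in steps $t'+1,\dots,t$. Remove all remaining requests $i$ with $\tau_i\le t$, which include $j$. Set $t'=t$ and repeat.

Each removed request $i$ has $t'<\tau_i\le t\le t_{\ell(i)}$, so $v_i\in Q$ and $t\in I_i$. The chosen steps $t$ increase strictly. Hence the walks $Q$ use disjoint sets of steps, and no anchor is chosen twice for $s$.

The walk $Q$ contains both $v_j$ and $\pos_s(t_p)$. If $s$ is near $p$, we pay the fee at $\pos_s(t_p)$, which is a term of~\eqref{eq:near}. Otherwise, since $d(v_j,v_p)\le\sigma_p/4$, we have $d(Q)>\sigma_p/4$. In this case we pay the fee at $v_j$, which is at most $\rho_p+\sigma_p/4<13\,d(Q)$. Summing over the servers and using~\eqref{eq:delta}, the forward requests are covered at cost at most
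\[
14\OPT+\sum_p(3\Gamma_p+76\delta_p)\le622\OPT+3\sum_p\Gamma_p .
\]

For the backward requests, start with $t'=T$ and choose $j$ with the largest $t=t_{\ell(j)}$. Use the walk of $s$ in steps $t+1,\dots,t'$, which begins at $\pos_s(t)$, and remove the requests $i$ with $\tau_i>t$. They satisfy $t_{\ell(i)}\le t<\tau_i\le t'$ and so are covered. The same cost bound follows, and adding the two bounds proves the lemma.
\end{proof}

Call a backbone $f$ \emph{good} if $G_f(f^*)-d(f^*)\le G_f(f)-d(f)$. By Lemma~\ref{lem:main}, a good backbone satisfies
\begin{equation}\label{eq:good}
\EC(r^f)\le1250\OPT-6\,d(f).
\end{equation}
We do not know $f^*$, so we have no test for goodness. The next lemma avoids the need for one.

\begin{lemma}\label{lem:ellipsoid}
In polynomial time we can compute a list of backbones, at least one of which is good.
\end{lemma}

\begin{proof}
We use the following form of the ellipsoid method~\cite[Section~6.4]{GLS}. Suppose a rational polyhedron $K$ is given by its ambient dimension, a bound on the encoding length of each inequality in some description of it, and a strong separation oracle. Then a deterministic algorithm decides in oracle-polynomial time whether $K$ is empty.

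The entries of $f^*$ are integers between $0$ and $k$, so we know a polynomial bound that is valid for both $K=\{f^*\}$ and $K=\emptyset$. Run the algorithm with this bound and answer each query $f$ as follows. If $f\notin\calP$, return a constraint of $\calP$ that $f$ violates. If $f\in\calP$, add $f$ to the list and assert that every $f'\in K$ satisfies
\[
G_f(f')-d(f')>G_f(f)-d(f).
\]
The linear function on the left is nonzero. If there are no anchors it equals $-d$, and if $p$ is an anchor its coefficient of $f'_{t_p}(v_p,v_p)$ is positive. Its coefficients have polynomial encoding length, since each $\rho_p$ is a distance in $V$.

These answers are valid for $K=\emptyset$, so the algorithm stops in polynomial time and reports that $K$ is empty. If no listed backbone were good, every answer given would also be valid for $K=\{f^*\}$, and the report would be wrong for that polyhedron.
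\end{proof}

\begin{lemma}\label{lem:reduction}
An $\alpha$-approximation for ECP on a metric gives a $2500\alpha$-approximation for KSTW on the same metric. This also holds for guarantees in expectation.
\end{lemma}

\begin{proof}
For each listed backbone $f$, approximate ECP with fees $r^f$ and apply Lemma~\ref{lem:construct}. Return the cheapest schedule. By~\eqref{eq:good}, a good backbone gives cost at most $d(f)+2\alpha\EC(r^f)\le2500\alpha\OPT$.
\end{proof}

\section{Approximating the Excursion Cover Problem}

From now on $r$ is an arbitrary Lipschitz family and $\EC=\EC(r)$. Let $\mu_j=\min_{t\in I_j}r_t(v_j)$. By~\eqref{eq:fee}, this is the cost of a cheapest excursion covering $j$. Requests with $\mu_j=0$ are covered for free, so we assume that there are none.

\subsection{Trees}

On a tree we may take every excursion to be a subtree. A special case shows the idea that we take from~\cite{BCU}.

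\paragraph{Example: a fixed depot.}
Suppose $r_t(v)$ is the distance from $v$ to the root, for all $t$. Excursions are then subtrees containing the root, and each costs its length. The steps in which an edge is used must hit the windows of all requests below it, and must be among the steps in which its parent edge is used. Going down the tree, give each edge an inclusion-minimal set with these two properties. This is a $2$-approximation, edge by edge, because of the following fact.

\begin{lemma}[\cite{BCU}]\label{lem:minimal}
If $M$ is an inclusion-minimal hitting set for a family of intervals, then the family contains at least $|M|/2$ pairwise disjoint intervals.
\end{lemma}

\begin{proof}
Each element of $M$ lies in an interval of the family that contains no other element of $M$. Take these intervals for the first, third, fifth, \dots\ elements. Any two are separated by an element of $M$ that lies in neither.
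\end{proof}

\paragraph{General case.}
When fees vary, we must also decide where and when to pay them. Root the tree, and attach a sufficiently long path above the root. Define the scales $\sigma_j$ from $h=r$. The \emph{stem} $S_j$ is the path of length $\sigma_j/8$ that goes upward from $v_j$. Subdivide edges so that all stems end at vertices.

Algorithm~\ref{alg:tree} pays fees only at anchors. Their stems take the place of the root in the example.

\begin{algorithm}[ht]
\caption{Excursion cover on a tree}\label{alg:tree}
\begin{algorithmic}[1]
\STATE Run Algorithm~\ref{alg:anchors} with $h=r$ and $Z_j=S_j$
\STATE For each $j$, let $R_j$ be the part of $S_j$ from $v_j$ to its first vertex on $S_{\ell(j)}$
\FOR{each edge $e$, from the top of the tree downward}
\STATE Let $w$ be the upper end of $e$ and $e'$ the edge above $w$ (if there is none, $M(e')=\emptyset$)
\STATE $F(e)\gets M(e')\cup\{t_p: p\text{ is an anchor and }w\in S_p\}$
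\STATE Let $M(e)\subseteq F(e)$ be an inclusion-minimal hitting set for $\calI(e)=\{I_j:e\in R_j\}$
\ENDFOR
\STATE Let $E_t$ consist of the stems of anchors $p$ with $t_p=t$ and the edges $e$ with $t\in M(e)$
\RETURN the pairs $(t,Q)$, where $Q$ is a component of $E_t$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:feasible}
Algorithm~\ref{alg:tree} is well defined and yields an excursion cover of cost at most
\[
25\sum_{\text{anchors }p}d(S_p)+\sum_e|M(e)|\,d(e).
\]
\end{lemma}

\begin{proof}
We show by induction from the top that $F(e)$ hits $\calI(e)$. Let $e\in R_j$. If $e$ is the last edge of $R_j$, then $w\in S_{\ell(j)}$, and $t_{\ell(j)}\in F(e)\cap I_j$. Otherwise $e'\in R_j$, and $M(e')$ meets $I_j$.

Every request $j$ is covered. If $R_j$ has no edges, then $v_j\in S_{\ell(j)}$. Otherwise the first edge of $R_j$ belongs to $E_t$ for some $t\in I_j$.

If $t\in M(e)$, then either $e$ touches the stem of an anchor $p$ with $t_p=t$, or $t\in M(e')$. So every component of $E_t$ contains such a stem. We pay its fee at $v_p$, where $r_t(v_p)<3\sigma_p=24\,d(S_p)$. Adding the lengths of the stems and of the other edges gives the bound. Finally, trim each component to the subtree that spans its points of $V$. This gives excursions in the original tree at no greater cost.
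\end{proof}

\begin{lemma}\label{lem:treecost}
The cover found by Algorithm~\ref{alg:tree} costs at most $115\EC$.
\end{lemma}

\begin{proof}
Take an optimal cover. Extend each excursion $(t,Q)$, of cost $c$, by a path of length $c/8$ going upward from the highest point of $Q$. If the excursion covers $j$, then $\sigma_j\le\mu_j\le c$, so the extended excursion contains $S_j$. Let $y(e)$ be the number of extended excursions that contain the edge $e$. Then
\[
\sum_e y(e)\,d(e)\le\tfrac98\EC .
\]
Moreover, the steps of these $y(e)$ excursions hit the window of every request $j$ with $e\in S_j$.

Since $R_j\subseteq S_j$, the family $\calI(e)$ has at most $y(e)$ pairwise disjoint intervals. Lemma~\ref{lem:minimal} gives $|M(e)|\le2y(e)$. By Lemma~\ref{lem:anchors}, one step lies in the windows of at most four anchors whose stems contain $e$. So there are at most $4y(e)$ such anchors. By Lemma~\ref{lem:feasible}, the cost is at most $(25\cdot4+2)\cdot\frac98\EC\le115\EC$.
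\end{proof}

\subsection{General metrics}

We first obtain a ratio of $O(\log\log T)$. The rounding scheme, including the alignment of windows and the rule for removing links, is due to Bosman and Olver~\cite{BO}. Their theorem assumes a fixed depot, so we give a full proof for varying fees.

Add a vertex $o$ to $V$. In step $t$, let $d_t$ extend $d$ by $d_t(o,v)=r_t(v)$. Write $\partial S$ for the set of edges with exactly one end in $S$, and consider the following linear program.
\begin{equation}\label{lp}\tag{LP}
\boxed{
\begin{aligned}
\text{minimize}\quad&\sum_t\sum_e d_t(e)\,y_t(e)\\
\text{subject to}\quad&\sum_{t\in I_j}z_{j,t}=1&&\forall j\\
&\sum_{e\in\partial S}y_t(e)\ge z_{j,t}&&\forall j,\ t\in I_j,\ S\subseteq V\text{ with }v_j\in S\\
&y,z\ge0
\end{aligned}}
\end{equation}
Its value is at most $\EC$, and it can be solved in polynomial time using minimum cuts for separation.

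We decompose its solution with a theorem of Bang-Jensen, Frank and Jackson~\cite{BFJ}, in the polynomial-time form of Post and Swamy~\cite{PS}. Consider a digraph with root $o$ and rational arc capacities, in which every other vertex has at least as much incoming as outgoing capacity. The theorem finds in polynomial time a distribution over out-arborescences rooted at $o$, not necessarily spanning, with two properties. Each arc appears with probability at most its capacity. Each vertex $v$ appears with probability at least $\min\{1,\lambda(v)\}$, where $\lambda(v)$ is the value of a maximum flow from $o$ to $v$.

A \emph{route} $(t;j_1,\dots,j_q)$ is a step together with a sequence of distinct requests whose windows contain it. It has $q$ \emph{links}. For $i<q$, link $i$ costs $d(v_{j_i},v_{j_{i+1}})$, and link $q$ costs $r_t(v_{j_q})$. The cost of the route is the total cost of its links. As the fees are Lipschitz, deleting a request from a route does not increase its cost. A \emph{fractional cover} is a set of weighted routes in which the routes containing any given request have total weight at least one.

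\begin{lemma}\label{lem:routes}
A fractional cover of weighted cost at most $4\EC$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Solve~\eqref{lp}. For each $t$, give both orientations of every edge $e$ capacity $y_t(e)$, and apply the theorem. The resulting arborescences have expected length at most $2\sum_e d_t(e)y_t(e)$, and they contain $v_j$ with probability at least $z_{j,t}$. Deleting $o$ splits an arborescence into excursions whose total cost is at most its length. Walk around each excursion, ending at a point of minimum fee, and list the requests it covers. This gives a route of at most twice the cost. Its weight is the probability of the arborescence.
\end{proof}

\begin{lemma}\label{lem:loglogT}
ECP has a randomized polynomial-time $O(\log\log T)$-approximation.
\end{lemma}

\begin{proof}
\emph{Aligning the windows.}
Start from the cover of Lemma~\ref{lem:routes}. Let $c_j$ be the step of $I_j$ divisible by the largest power of two. The routes containing $j$ have weight at least $1/2$ in the steps of $[c_j,b_j]$ or in those of $[a_j,c_j]$. Shrink $I_j$ to such a half. This divides the requests into two groups, which we treat separately. For each group, keep in each route only the requests of the group whose shrunken windows contain its step, and double the weights. This is a fractional cover of the group, of cost at most $8\EC$.

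We treat the group in which now $a_j=c_j$; the other is its mirror image. If $2^i$ is the largest power of two dividing $a_j$, then $a_j+2^i>b_j$. So $a_j=2^i\lfloor t/2^i\rfloor$ for all $t\in I_j$. The requests on one route therefore have at most $L=\lfloor\log T\rfloor+1$ distinct values of $a_j$.

\medskip\noindent\emph{The rounds.}
We buy routes in rounds. After each purchase we lower $r_t(v)$ to the distance from $v$ to the routes bought in step $t$, if that is smaller. The fees remain Lipschitz. Buying a route at its current cost either starts a new excursion or extends an existing one.

We maintain a fractional cover of the requests that are not yet on a bought route. Let $\gamma=\lceil2\ln(4L)\rceil$. A round consists of the following operations.
\begin{enumerate}
\item For each remaining request $j$ choose a median step $m_j$: the routes containing $j$ have weight at least $1/2$ in the steps $t\le m_j$, and also in the steps $t\ge m_j$.
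\item Buy each route independently with probability $\min\{1,\gamma w\}$, where $w$ is its weight. Call $j$ \emph{lucky} if it is on a bought route of some step $\tau_j\le m_j$.
\item From each route of the fractional cover, with step $t$, delete the requests with $m_j>t$. Double all weights.
\item In each route $(t;j_1,\dots,j_q)$, call $j_{i'}$ a \emph{record} for link $i\ge i'$ if $a_{j_{i'}}>a_{j_{i''}}$ whenever $i'<i''\le i$. Remove every link all of whose records are lucky. This cuts the route into pieces.
\item In each piece that ends at a removed link, let $u$ be the last request with the largest value of $a_u$. Replace the piece by two routes of step $\tau_u$, each with the weight of the piece, that run along it from its two ends to $u$. A piece that retains link $q$ stays in step $t$.
\item Delete the requests on bought routes from the fractional cover.
\end{enumerate}
In operation 5, the request $u$ is a record for the removed link, so it is lucky. Every request $j$ of the piece satisfies
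\[
a_j\le a_u\le\tau_u\le m_u\le t\le b_j ,
\]
so the new routes are valid. Their fees are zero, because $v_u$ is on a route bought in step $\tau_u$. Operation 3 leaves each request with weight at least one. So a fractional cover is maintained. The total number of occurrences of requests in routes does not increase from one round to the next.

\medskip\noindent\emph{The cost.}
Let $\Phi$ be the cost of the fractional cover at the start of a round. The expected cost of the purchases is at most $\gamma\Phi$. The routes produced by operation 3 do not depend on the random choices of the round, and at the old fees they cost at most $2\Phi$. A request is unlucky with probability at most $e^{-\gamma/2}\le1/(4L)$. A link has at most $L$ records, so it survives with probability at most $1/4$. The new fractional cover costs no more than the surviving links, so its expected cost is at most $\Phi/2$. All rounds together therefore have expected cost at most $2\gamma\cdot8\EC$.

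Stop after $\lceil\log N\rceil$ rounds. In each round a remaining request is covered with probability at least $3/4$, so at most one request is left in expectation. Cover each such request by itself within its original window, at cost $\mu_j\le\EC$. The two groups together have expected cost at most $(32\gamma+2)\EC$.
\end{proof}

To replace $T$ by $n$ we use the following lemma, proved in Appendix~\ref{app:horizon}.

\begin{lemma}\label{lem:horizon}
An $\alpha$-approximation for ECP instances with $O(n^3\log n)$ steps gives a $(48\alpha+4)$-approximation for all ECP instances on the same metric.
\end{lemma}

We can now state our results. Lemmas~\ref{lem:reduction} and~\ref{lem:treecost} give a ratio of $2500\cdot115$ on trees.

\begin{theorem}\label{thm:trees}
Offline KSTW on weighted trees has a deterministic polynomial-time $O(1)$-approximation. The constant does not depend on $k$ or on the tree.
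\end{theorem}

Lemmas~\ref{lem:reduction}, \ref{lem:loglogT} and~\ref{lem:horizon} give the bound for general metrics.

\begin{theorem}\label{thm:general}
For offline KSTW on any metric with $n$ points and for any $k$, a randomized polynomial-time algorithm finds a feasible schedule of expected cost $O(\log\log n)\cdot\OPT$.
\end{theorem}

\appendix
\section{Bounding the Number of Steps}\label{app:horizon}

In this section we prove Lemma~\ref{lem:horizon}. As in the corresponding reduction of~\cite{BO}, we separate requests by their individual costs and then cut time into epochs. Varying fees require a further step to thin out each epoch.

We write $\EC(J)$ for the optimal cost of covering a set $J$ of requests. For a step $m$ and a set $A$ of steps, the \emph{neighbors} of $m$ in $A$ are the largest element of $A$ that is at most $m$ and the smallest that is at least $m$, when they exist. A window that contains $m$ and meets $A$ contains one of these neighbors.

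Let $\beta=2n$. For an integer $b$, the \emph{band} $J_b$ is the set of requests with $\beta^b\le\mu_j<\beta^{b+1}$.

\begin{lemma}\label{lem:flush}
For any step $m$, we can cover all requests of $J_b$ whose windows contain $m$ at cost at most $\beta^{b+2}$.
\end{lemma}

\begin{proof}
For each $v\in V$, use one-point excursions at $v$ in the neighbors of $m$ in $\{t:r_t(v)<\beta^{b+1}\}$. There are at most $2n$ such excursions.
\end{proof}

\begin{lemma}\label{lem:bands}
$\sum_b\EC(J_b)\le4\EC$.
\end{lemma}

\begin{proof}
Take an excursion $(t,Q)$ of an optimal cover, with cost $c\in[\beta^{b_0},\beta^{b_0+1})$. The requests it covers lie in bands $b\le b_0$. Give a copy of it to each of the bands $b_0$ and $b_0-1$. For each lower band apply Lemma~\ref{lem:flush} with $m=t$. The total cost is at most $2c+\sum_{b\le b_0-2}\beta^{b+2}\le4c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:horizon}]
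We treat each nonempty band $J_b$ separately. The earliest-deadline greedy algorithm finds $\nu$ pairwise disjoint windows of $J_b$, together with steps $m_1<\dots<m_\nu$ that hit all its windows. We call these steps \emph{pins}. Requests with disjoint windows need different excursions, so $\EC(J_b)\ge\nu\beta^b$.

Apply Lemma~\ref{lem:flush} at each pin whose index is divisible by $\beta^2$. This costs at most $\nu\beta^b\le\EC(J_b)$. Deleting these pins cuts time into intervals, called \emph{epochs}, each with fewer than $\beta^2$ pins. Every remaining window lies in one epoch. An excursion covers remaining requests of only one epoch, so the optimal costs of the epochs sum to at most $\EC(J_b)$.

Fix an epoch, and let $\Theta=\{2^i\beta^b:0\le i\le\lceil\log\beta\rceil\}$. For each pin $m$ of the epoch, each $v\in V$ and each $\theta\in\Theta$, keep the neighbors of $m$ in $\{t:r_t(v)\le\theta\}$. Discard all other steps. This leaves $O(n^3\log n)$ steps. We claim that the epoch can still be covered, at no more than $12$ times its optimal cost.

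Let $(t,Q)$ be an excursion of cost $c$ that covers a request of the epoch, so that $c\ge\beta^b$. Let $\theta$ be the smallest element of $\Theta$ that is at least $c$, or the largest element if there is none. Then $\theta\le2c$. Let $A$ be the set of steps in which some point of $Q$ has fee at most $\theta$.

Let $j$ be a request of the epoch covered by $(t,Q)$. Its window meets $A$: if $\theta\ge c$ then $t\in A$, and otherwise $\theta\ge\beta^{b+1}>\mu_j$. The window also contains a neighbor $m$ of $t$ among the pins of the epoch. It therefore contains a neighbor of $m$ in $A$. That step was kept, since it is a neighbor of $m$ in $\{t':r_{t'}(v)\le\theta\}$ for some $v\in Q$. So at most four copies of $Q$ in kept steps replace $(t,Q)$, and each costs at most $d(Q)+\theta\le3c$. This proves the claim.

Running the $\alpha$-approximation on each epoch now covers $J_b$ at total cost at most $(12\alpha+1)\EC(J_b)$. Lemma~\ref{lem:bands} completes the proof.
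\end{proof}

\end{document}
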